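\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\cC}{\mathcal C}
\newcommand{\cA}{\mathcal A}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\flag}{\operatorname{flag}}
\newcommand{\osc}{\operatorname{osc}}

\begin{document}

\title[The volume missed by the randomized integer hull]{A stable limit law for the volume missed by the randomized integer hull of a polytope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P$ be a polytope in $\R^d$ and let $L$ be a randomly rotated and translated copy of $\Z^d$. We study the volume of the part of $\lambda P$ not covered by the convex hull of $\lambda P\cap L$. B\'ar\'any and Matou\v{s}ek estimated its expectation in the plane. For every polytope of dimension $d\ge3$, we show that the expectation is asymptotic to an explicit multiple of $(\log\lambda)^d$, whereas the typical value is an explicit multiple of $(\log\lambda)^{d-1}\log\log\lambda$. The fluctuations have order $(\log\lambda)^{d-1}$ and converge to a totally skewed stable law of index one. The proofs attach an empty simplex to each short dual vector and treat the largest simplices separately, using exponential mixing on the space of lattices.
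\end{abstract}

\maketitle

\part{Results}

\section{Introduction}

A basic fact of stochastic geometry, going back to R\'enyi and Sulanke \cite{RS}, is that a random sample fills a polytope very well. Place about $\vol(\lambda P)$ independent uniform points in a large dilate of a polytope $P\subset\R^d$. B\'ar\'any and Buchta \cite{BB} showed that their convex hull misses an expected volume asymptotic to
$$C_d\,\flag(P)(\log\lambda)^{d-1},$$
where $\flag(P)$ is the number of flags of $P$. For a Poisson sample, the missed volume satisfies a central limit theorem \cite{BR}.

It is natural to replace the sample by a lattice. Since the answer for $\Z^d$ itself depends on the arithmetic of $P$, B\'ar\'any and Matou\v{s}ek \cite{BM} proposed to move the lattice by a random rigid motion. The resulting polytope is called the \emph{randomized integer hull}. The following is known about integer hulls.
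\begin{itemize}
\item For a large ball, the face numbers and the missed volume of the integer hull have the same order as for random points \cite{BL}.
\item The expected number of vertices of the randomized hull behaves like that of a random polytope \cite{BM}. The expected loss of mean width is estimated in \cite{NR}.
\item For polygons the analogy breaks down: the expected missed area has order $(\log\lambda)^2$ rather than $\log\lambda$ \cite{BM}.
\end{itemize}
The missed volume is treated in \cite{BM} only in the plane; see also the recent account in \cite[Section 7]{Sch}. For $d\ge3$ we are not aware of any result in the literature giving even the order of its expectation, and we know of no limit law for it in any dimension. In this paper we determine the expectation, the typical value and the limit law for all polytopes of dimension $d\ge3$.

The difference from random points has a simple explanation. A lattice with a short dual vector lies on widely spaced hyperplanes, so a convex set of volume $V$ is empty with probability about $1/V$ instead of $e^{-V}$; see Str\"ombergsson \cite{St} for Haar random lattices. The missed volume therefore resembles a sum of about $(\log\lambda)^{d-1}$ positive terms with tail index one, like a sum of partial quotients \cite{DV}.

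Separating such a sum into a few Poisson terms and a truncated sum of small variance is a standard route to stable laws; for mixing systems see Tyran-Kami\'nska \cite{TK} and Auer--Liu \cite{AL}. The closest results for lattices concern small denominators: Kesten's Cauchy law \cite{Ke}, its extension to random boxes by Dolgopyat--Fayad \cite{DF}, and the Poisson theorem of Bj\"orklund--Gorodnik \cite{BG}. As in \cite{DF}, we obtain the Poisson limit by conditioning on successively finer scales. We also use the thickening argument of Margulis and Eskin--McMullen \cite{EM}, averaging along one-parameter subgroups as in \cite{BEG}, and the decomposition of a polytope by flags as in \cite{Schu}.

Our setting has an additional difficulty, because the shape of $P$ and the dilation are not random. One dual vector creates empty simplices at several vertices of $\lambda P$, and their sizes are coupled by rapidly oscillating phases. When $P$ has parallel facets, some of these phases do not oscillate at the relevant scale. We control them by counting integer points near a large sphere.

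Section \ref{results} states the theorems. Section \ref{rot} collects facts about rotated lattices, and Section \ref{missed} relates missed points to dual vectors. The expectation is computed in Section \ref{mean}. Section \ref{dec} proves decorrelation estimates, Section \ref{trunc} treats the truncated sum, and Section \ref{large} treats the largest terms. The limit law is deduced in Section \ref{final}.

We use the following conventions.
\begin{itemize}
\item We write $f\ll g$ for $f=O(g)$, and $f\asymp g$ if also $g\ll f$. Implied constants, and the constants $c,C>0$, may depend on $P$ and on parameters that have been fixed, but not on $\lambda$. Limits are taken as $\lambda\to\infty$.
\item A bound $O((\log\lambda)^{-A})$ is asserted for every fixed $A$.
\item The norm of a matrix is its Hilbert--Schmidt norm, $\one=(1,\dots,1)$, and $\chi(x)=e^{2\pi ix}$.
\end{itemize}

\section{Randomized integer hulls}\label{results}

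Fix $d\ge3$ and a convex polytope $P\subset\R^d$ with nonempty interior. A \emph{flag} is a chain $F=(F_0\subset\dots\subset F_{d-1})$ of faces with $\dim F_i=i$. Two flags are \emph{parallel} if their faces of each dimension have parallel affine hulls.

Let $\rho\in SO(d)$ and $t\in[0,1)^d$ be independent and uniformly distributed, and let $L=\rho(\Z^d+t)$. A point of $\lambda P$ is \emph{missed} if it does not lie in $\conv(\lambda P\cap L)$. Set
$$D_\lambda=\vol\bigl(\lambda P\setminus\conv(\lambda P\cap L)\bigr),\qquad
n=n_\lambda=\frac{d^d\,\flag(P)}{2\zeta(d)\,(d!)^3}\,(\log\lambda)^{d-1}.$$

\begin{theorem}\label{meanthm}
For every polytope $P$ of dimension $d\ge3$,
$$\E D_\lambda\sim\frac{d^d-d!}{2\zeta(d)\,(d!)^3}\,\flag(P)\,(\log\lambda)^d .$$
\end{theorem}

Let $\mathcal S$ denote the totally skewed stable variable of index one with
$$\E e^{iu\mathcal S}=\exp\int_0^\infty\bigl(e^{iux}-1-iux1_{x\le1}\bigr)\frac{dx}{x^2}.$$

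\begin{theorem}\label{stablethm}
For every polytope $P$ of dimension $d\ge3$ there is a constant $b(P)$ such that
$$\frac{D_\lambda-n\log n}{n}\Rightarrow\mathcal S+b(P).$$
\end{theorem}

Since $\log n\sim(d-1)\log\log\lambda$, we obtain a weak law whose normalization is much smaller than the mean.

\begin{corollary}
In probability,
$$\frac{D_\lambda}{(\log\lambda)^{d-1}\log\log\lambda}\to\frac{(d-1)\,d^d}{2\zeta(d)\,(d!)^3}\,\flag(P).$$
\end{corollary}

\begin{remark}
For the three-dimensional cube, the mean is asymptotic to $\frac{7}{3\zeta(3)}(\log\lambda)^3$ and the typical value to $\frac{6}{\zeta(3)}(\log\lambda)^2\log\log\lambda$. In general, the shift $b(P)$ is given by \eqref{shift}. It depends on which flags are parallel and on the integer affine relations among their vertices.
\end{remark}

\begin{remark}
We do not treat $d=2$. Our estimates for pairs of dual vectors need $d\ge3$, and in the plane the arithmetic of the angles of $P$ creates further dependence between its sides.
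\end{remark}

\part{Proofs}

From now on
$$\ell=\log\lambda,\qquad w=\sqrt\ell,\qquad \kappa=\frac1{2\zeta(d)\,d!}.$$
Let $\cA$ be the group of positive diagonal matrices of determinant one, with the measure $da=\prod_{i<d}d\log a_i$, and let $\cA^+=\{a_1\ge\dots\ge a_d\}$. Distances in $\cA$ refer to logarithmic coordinates. A point $x$ of the positive orthant can be written uniquely as $x=s\,a\one$ with $s>0$ and $a=a(x)\in\cA$, and then $dx=d(s^d)\,da$. The set $\{a\in\cA^+:a_1\le\lambda\}$ has measure $(d\ell)^{d-1}/(d!\,(d-1)!)$, so that
\begin{equation}\label{nmeaning}
n=\kappa\,\flag(P)\,\bigl|\{a\in\cA^+:a_1\le\lambda\}\bigr|.
\end{equation}

\section{Rotations of the integer lattice}\label{rot}

Let $X$ be the space of unimodular lattices in $\R^d$, with its invariant probability measure $\mu$. We use four known facts.
\begin{itemize}
\item[(F1)] If all nonzero vectors dual to a lattice have length at least $m$, its covering radius is $O(1/m)$ \cite{Ba}. Hence, for any translate of the lattice, each point $p$ of its affine span is a convex combination of points of the translate within distance $C_0/m$ of $p$. (Otherwise a half-ball centered at $p$ would be empty.)
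\item[(F2)] For $g,g'\ge0$, the $\mu$-mean of the sum of $g(y)$ over primitive lattice vectors is $\zeta(d)^{-1}\int g$. The mean of the sum of $g(y)g'(y')$ over linearly independent pairs of lattice vectors is $\int g\int g'$ \cite{Si,Ro}.
\item[(F3)] The number of lattice points in a fixed ball lies in $L^p(\mu)$ for $p<d$ \cite[Lemmas 3.1, 3.10]{EMM}.
\item[(F4)] There is an $L^2$ Sobolev norm $\|\cdot\|_{\rm Sob}$ such that, for smooth $f_1,f_2$ and $g\in SL_d(\R)$, the covariance of $f_1(g\,\cdot)$ and $f_2$ is $O(\|g\|^{-c}\|f_1\|_{\rm Sob}\|f_2\|_{\rm Sob})$ \cite[Section 3]{KM}.
\end{itemize}

\begin{lemma}[First moments]\label{star}
Let $S\subset\R^d$ be star-shaped about the origin. The expected number of nonzero points of $\rho\Z^d$ in $S$ is $O(\vol S)$. The expected number of primitive ones is
$$\frac{\vol S}{\zeta(d)}+O\Bigl(\int_S|y|^{-1/2}\,dy\Bigr).$$
\end{lemma}

\begin{proof}
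Let $r(u)$ be the radial function of $S$. Each expectation is the average over unit vectors $u$ of the corresponding count for $\Z^d$ in the ball of radius $r(u)$. For all $r>0$ these counts are $O(r^d)$ and $\zeta(d)^{-1}\vol\{|y|\le r\}+O(r^{d-1/2})$, respectively.
\end{proof}

For $0<r\le\frac12$ let $B_r=\{h\in SL_d(\R):\|h-I\|\le r\}$. For a function $f$ on $X$ put
$$f_r(\Lambda)=\sup_{h\in B_r}|f(h\Lambda)|,\qquad \osc_rf(\Lambda)=\sup_{h\in B_r}|f(h\Lambda)-f(\Lambda)|.$$

\begin{lemma}[Comparison with Haar measure]\label{transfer}
For $f\ge0$, $a\in\cA^+$ and $R\in O(d)$,
$$\E f(aR\rho\Z^d)\ll\int f_{1/2}\,d\mu,\qquad
\E f(aR\rho\Z^d)\le\int f_r\,d\mu+O\bigl(r^{-C}\|a\|^{-c}\|f_r\|_2\bigr).$$
\end{lemma}

\begin{proof}
The lattices $R\rho\Z^d$ and $\rho\Z^d$ have the same law, so take $R=I$. Let $b\in B_{r/20}$ be a random lower triangular matrix with a smooth density, independent of $\rho$. By the Iwasawa decomposition, we can choose it so that $b\rho\Z^d$ has a density $\psi$ whose supremum and Sobolev norm are $O(r^{-C})$. Since $aba^{-1}\in B_{r/20}$,
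$$\E f(a\rho\Z^d)\le\int f_{r/10}(a\Lambda)\,\psi(\Lambda)\,d\mu(\Lambda).$$
Taking $r=\frac12$ gives the first bound. Convolving $f_{r/3}$ with a smooth bump on $B_{r/10}$ gives a function between $f_{r/10}$ and $f_r$, with Sobolev norm $O(r^{-C}\|f_r\|_2)$. The second bound now follows from (F4).
\end{proof}

\section{Missed points and short dual vectors}\label{missed}

In this section we show that a missed point near a flag is almost always accounted for by a single dual vector.

Fix a flag $F$ with vertex $v_F$, put $F_d=P$, and let $b_i$ be the centroid of $F_i$. The simplices $T_F=\lambda\conv(b_0,\dots,b_d)$ tile $\lambda P$, and
$$T_F=\Bigl\{\lambda v_F+\sum_i\tilde x_i(b_i-b_{i-1}):\ \lambda\ge\tilde x_1\ge\dots\ge\tilde x_d\ge0\Bigr\}.$$
Write $\tilde s^d=\tilde x_1\cdots\tilde x_d$.

\begin{lemma}\label{crude}
A point of $T_F$ is missed with probability $O(\tilde s^{-d})$, and is never missed if $\tilde x_d\ge C$. For $V\ge1$, the probability that some point of $T_F$ with $\tilde s^d\ge V$ is missed is $O(n/V)$.
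\end{lemma}

\begin{proof}
For $j\ge i$ we have $b_j\pm c(b_i-b_{i-1})\in F_j$. The barycentric coordinates of $x\in T_F$ with index $j\ge i$ add up to $\tilde x_i/\lambda$, so $x\pm c\tilde x_i(b_i-b_{i-1})\in\lambda P$. Thus $\lambda P$ contains a parallelepiped centered at $x$ with edges $c'\tilde x_i(b_i-b_{i-1})$.

Apply (F1) in coordinates in which this parallelepiped is a cube. If $x$ is missed, the self-dual lattice $\rho\Z^d$ contains $y\ne0$ with $|y\cdot(b_i-b_{i-1})|\le C/\tilde x_i$ for all $i$. These inequalities define a set of volume $O(\tilde s^{-d})$ and diameter $O(1/\tilde x_d)$, so Lemma \ref{star} gives the first two claims.

Decreasing $\tilde x$ enlarges this set. For the last claim, scale $\tilde x$ down until $\tilde s^d=V$ and round its entries down to powers of two. This leaves $O(\ell^{d-1})$ sets, each of volume $O(1/V)$.
\end{proof}

We next introduce orthonormal \emph{flag coordinates} $x$ with origin $\lambda v_F$. The $i$th basis vector is parallel to $F_i$, orthogonal to $F_{i-1}$, and points into $F_i$. Let $R_F\in O(d)$ send a vector to its coordinates. Then $x=B\tilde x$ for a fixed upper triangular matrix $B$ with positive diagonal. Parallel flags have the same basis up to signs.

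Suppose that $a_i/a_{i+1}\ge e^w$ for all $i$. Let $Q$ be $\lambda P$ written in the coordinates $z=a^{-1}x$, and put $\eta=e^{-w/3}$. For large $\lambda$, the set $Q$ is close to the positive orthant:
\begin{align}
z\in Q\ &\Longrightarrow\ \min_i z_i\ge-\eta|z|,\label{outer}\\
\min_iz_i\ge\eta|z|\ \text{ and }\ a_1|z|\le c\lambda\ &\Longrightarrow\ z\in Q.\label{inner}
\end{align}
Indeed, a supporting functional exposing $F_{i-1}$ has the form $\sum_{j\ge i}c_jx_j$ with $c_i>0$, which gives \eqref{outer}. Under the hypothesis of \eqref{inner} we have $x_{i+1}/x_i\to0$. Hence $\tilde x_i\sim x_i/B_{ii}$, and the point lies in $T_F$.

Let $k\in\Z^d$ be primitive and let $y=R_F\rho k$; almost surely all $y_i\ne0$. In flag coordinates, $L$ lies on the \emph{layers} $y\cdot x\in\theta+\Z$, where
\begin{equation}\label{theta}
\theta=\theta_F=k\cdot t-\lambda\,\rho k\cdot v_F\pmod 1,\qquad 0\le\theta<1.
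\end{equation}
Given $\rho$, the offset $\theta$ is uniform. The $i$th positive axis first meets a layer at
$$p_i=\theta/y_i\quad\text{if }y_i>0,\qquad p_i=(1-\theta)/|y_i|\quad\text{if }y_i<0.$$
The simplex $\Delta_F(y)=\{x\ge0:\sum_ix_i/p_i<1\}$ lies between two consecutive layers, and depends only on $\pm y$. Let $N_F(x)$ be the number of pairs $\pm y$ with $x\in\Delta_F(y)$.

\begin{proposition}\label{onevector}
Let $x=s\,a\one$, where $s\ge1$, $a_i/a_{i+1}\ge e^w$ for all $i$, and $x_1\le\lambda e^{-w/2}$. Then
$$\E\bigl|1_{\{x\text{ missed}\}}-N_F(x)\bigr|\ll s^{-d}\bigl(s^{-c}+e^{-cw}\bigr),\qquad
\E N_F(x)=\kappa s^{-d}\bigl(1+O(x_d^{1/2})\bigr).$$
\end{proposition}

\begin{proof}
For fixed $\theta$, the set of $y$ with $x\in\Delta_F(y)$ is convex, contains the origin, and lies in the box $|y_i|\le1/x_i$. Its volume is
$$\frac1{d!\,s^d}\sum_j\binom dj\theta^j(1-\theta)^{d-j}=\frac1{d!\,s^d}.$$
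The second claim follows from Lemma \ref{star}, using $|y|\ge|y_d|$.

For the first claim we may assume that $s$ is large. We work in the coordinates $z$, in which our point is $s\one$ and the dual lattice is $aR_F\rho\Z^d$. In this proof $y$ and $p_i$ refer to these coordinates. Put $\varepsilon=\max(s^{-1/8},\eta^{1/7})$ and $q=\sum_i1/p_i$.

\emph{Step 1: Exceptional events.} If no nonzero dual vector has length at most $C_1/s$, where $C_1$ is a large constant, then $N_F(x)=0$. In this case $x$ is not missed, by (F1) and \eqref{inner}. Otherwise let $y$ be a primitive vector of length at most $C_1/s$. We discard the event that some such $y$ satisfies one of the following:
\begin{itemize}
\item[(i)] some dual vector independent of $y$ has length at most $\varepsilon^{-4}/s$;
\item[(ii)] $|y_i|\le\varepsilon|y|$ for some $i$;
\item[(iii)] $\min(\theta,1-\theta)\le\varepsilon$, or $|sq-1|\le\varepsilon$.
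\end{itemize}
By Lemma \ref{transfer} and (F2), event (i) has probability $O(s^{-2d}\varepsilon^{-4d})=O(s^{-3d/2})$. In the same way $\E N_F(N_F-1)\ll s^{-2d}$. By Lemma \ref{star}, event (ii) has probability $O(\varepsilon s^{-d})$. The condition $|sq-1|\le\varepsilon$ forces a monic quadratic polynomial in $\theta$ to have modulus at most $\varepsilon$, so (iii) has probability $O(\varepsilon^{1/2}s^{-d})$. These contributions are within the claimed bound.

On the remaining event, $y$ is unique up to sign and $N_F(x)=1_{\{sq<1\}}$. Moreover $\varepsilon|y|\le1/p_i\le|y|/\varepsilon$.

\emph{Step 2: The case $sq<1-\varepsilon$.} Let $\psi(z)=\sum_iz_i/p_i$. For $z\ge0$,
$$\psi(z)\ge\max\Bigl(\frac{y\cdot z}{\theta},\frac{-y\cdot z}{1-\theta}\Bigr),$$
and on every layer the right side is at least $1$. By \eqref{outer}, replacing $z\in Q$ by its positive part $z^+$ changes both sides by $O(\eta\varepsilon^{-2}\psi(z^+))$. Hence $\psi\ge1-\varepsilon$ at all lattice points of $Q$. Since $\psi(s\one)=sq$, the point is missed.

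\emph{Step 3: The case $sq>1+\varepsilon$.} Move the vertex of the orthant to $o=\varepsilon^3s\one$. This changes $\theta$ by $O(\varepsilon^3)$, so the new quantities $p_i',q'$ differ from $p_i,q$ by factors $1+O(\varepsilon^2)$. Thus $\beta=(1-\varepsilon^3)sq'>1$.

The point $s\one$ is a convex combination of the points $o+\beta p_i'e_i$, with weights $1/(q'p_i')$. As $\beta>1$, each of these lies between two points at which the ray $o+\R_+e_i$ meets a layer. These layer points have all coordinates at least $\varepsilon^3s$. Their norms are $O(\varepsilon^{-3}s)$, because $\beta p_i'\ll\varepsilon^{-2}s$ and $1/|y_i|\le p_i/\varepsilon$.

The dual of the lattice in a layer is the projection of the full dual lattice to $y^\perp$. Since (i) fails, its nonzero vectors have length $\gg\varepsilon^{-4}/s$. By (F1), each of our layer points is a convex combination of lattice points within distance $O(\varepsilon^4s)$. These lie in $Q$ by \eqref{inner}, since $\eta\le\varepsilon^7$. Hence the point is not missed.
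\end{proof}

\section{The expected missed volume}\label{mean}

\begin{proof}[Proof of Theorem \ref{meanthm}]
We integrate over each $T_F$ the probability of being missed. The points with $\tilde s\le1$ have volume $O(\ell^{d-1})$, and those with $\tilde x_d\ge C$ are never missed. Consider the region
$$x_1\le\lambda e^{-w},\qquad x_i/x_{i+1}\ge e^w,\qquad s^d\ge e^w,\qquad x_d\le e^{-w}.$$
It lies in $T_F$. The rest of $\{\tilde s\ge1,\ \tilde x_d\le C\}$ has measure $O(w\ell^{d-1})$ in the coordinates $\log\tilde x_i$, so by Lemma \ref{crude} it contributes $O(w\ell^{d-1})$.

On the region, the probability is $(\kappa+o(1))/(x_1\cdots x_d)$ uniformly, by Proposition \ref{onevector}. In the variables $m_i=\ell-\log x_i$, the region has asymptotically the same volume as
$$\Bigl\{0\le m_1\le\dots\le m_d,\quad \sum_im_i\le d\ell,\quad m_d\ge\ell\Bigr\},$$
namely $\bigl((d\ell)^d/d!-\ell^d\bigr)/d!$. Multiplying by $\kappa\flag(P)$ gives the theorem.
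\end{proof}

\section{Decorrelation}\label{dec}

Let $\Omega$ be the set of $a\in\cA^+$ such that $a_1\le\lambda e^{-w}$ and the numbers $0$ and $\log(a_i/a_j)$, $i<j$, differ pairwise by at least $w$. In logarithmic coordinates it is a union of boundedly many convex polytopes. By \eqref{nmeaning},
\begin{equation}\label{Omega}
\kappa\flag(P)\,|\Omega|=n\bigl(1+O(w/\ell)\bigr).
\end{equation}
A \emph{frame} is a matrix $g=aR_F$ with $a\in\Omega$.

We call a function $f$ on $X$ \emph{admissible} if $\|f_{1/2}\|_{5/2}\ll1$ and $\int\osc_rf\,d\mu\ll r$. Every frame has $\|a\|\ge e^{w/d}$. Thus Lemma \ref{transfer} and interpolation between $L^1$ and $L^{5/2}$ give
\begin{equation}\label{osc}
\|f(g\rho\Z^d)\|_{5/2}\ll1,\qquad \|(\osc_rf)(g\rho\Z^d)\|_2\ll r^{1/6}+\ell^{-A}.
\end{equation}
A \emph{generator} is a skew-symmetric matrix $Y$ generating rotations at unit speed in a two-dimensional plane. Put $N_g(Y)=\|gYg^{-1}\|$.

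\begin{lemma}[Averaging along rotations]\label{arc}
For each $A$ there is $A_1$ with the following property. Let $f$ be admissible, $g$ a frame, and $Y$ a generator with $N=N_g(Y)\ge T:=\ell^{A_1}$. Then, for every $G\in L^2(SO(d))$,
$$\Bigl|\E\Bigl[G(\rho)\Bigl(f(g\rho\Z^d)-\int f\,d\mu\Bigr)\Bigr]\Bigr|\ll\ell^{-A}\|G\|_2+\sup_{|s|\le T/N}\|G(e^{sY}\cdot)-G\|_2 .$$
In particular, $\E f(g\rho\Z^d)=\int f\,d\mu+O(\ell^{-A})$.
\end{lemma}

\begin{proof}
Smoothing $f$ at scale $r$ changes it by $O(r^{1/6})$ in $L^2(\mu)$ and gives Sobolev norm $O(r^{-C})$. By (F4), the covariance of $f(h\,\cdot)$ and $f$ is therefore $O(\|h\|^{-c})$.

Let $Z=gYg^{-1}$ and
$$h_s=ge^{sY}g^{-1}=I+(\sin s)Z+(1-\cos s)Z^2.$$
For $|s|\le2T/N$ we have $\|h_s\|\ll T^2$. Also $h_s-h_s^{-1}=2(\sin s)Z$ and $\|h_s^{-1}\|\ll\|h_s\|^{d-1}$, so $\|h_s\|\gg(|s|N)^{1/(d-1)}$.

Let $\Phi(\Lambda)$ be the modulus of the average of $f(h_s\Lambda)-\int f$ over $|s|\le T/N$. The covariance bound gives $\|\Phi\|_{L^2(\mu)}\ll T^{-c}$. For $r=T^{-5}$ we have $h_sB_rh_s^{-1}\subset B_{C/T}$, whence $\int\Phi_r\,d\mu\ll T^{-c}$ and $\|\Phi_r\|_2\ll1$. Lemma \ref{transfer} yields $\E\Phi(g\rho\Z^d)\ll T^{-c}$. By \eqref{osc} and interpolation, the same holds in $L^2$ with a smaller $c$.

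Finally, replace $\rho$ by $e^{sY}\rho$ in the expectation, average over $s$, and apply the Cauchy--Schwarz inequality. For the last assertion take $G=1$.
\end{proof}

\begin{lemma}[Pairs of frames]\label{pairs}
For each $A$, pairs of frames $g=aR_F$, $g'=a'R_{F'}$ can be divided into \emph{separated} and \emph{linked} pairs so that the following hold.
\begin{itemize}
\item[(a)] If $g,g'$ are separated and $f,f'$ are admissible, then $f(g\rho\Z^d)$ and $f'(g'\rho\Z^d)$ have covariance $O(\ell^{-A})$.
\item[(b)] Given $g$, the $a'$ occurring in linked frames lie in two balls of radius $O(\log\ell)$.
\item[(c)] If $g,g'$ are linked and $r,r'\ll1$, the expected number of primitive pairs $k'\ne\pm k$ with $|g\rho k|\le r$ and $|g'\rho k'|\le r'$ is $O((rr')^{d-1}+\ell^{-A})$.
\end{itemize}
\end{lemma}

\begin{proof}
Call the pair separated if, for some generator $Y$, one of $N_g(Y),N_{g'}(Y)$ exceeds the other by a factor $\ell^{A_2}$. For $A_2$ large, (a) follows from Lemma \ref{arc} and \eqref{osc}.

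Suppose the pair is linked. The quadratic form $N_g^2$ on skew-symmetric matrices is diagonal in the basis of generators of the coordinate planes of $F$, with eigenvalues $\asymp(a_i/a_j)^2$, $i<j$. The same is true of $N_{g'}^2$ and $F'$. By the triangle inequality, $N_g$ and $N_{g'}$ agree on all skew-symmetric matrices up to a factor $\ell^{O(1)}$. Hence their ordered eigenvalues agree up to such a factor.

By the definition of $\Omega$, the ratios of consecutive eigenvalues are $\gg e^{2w}$. So the spans of the first $m$ eigenvectors of the two forms make an angle $o(1)$. These spans belong to a finite family depending only on $P$, so they coincide for large $\lambda$. Consequently $F$ and $F'$ have the same coordinate planes and, as $d\ge3$, the same coordinate axes.

Up to a permutation $\pi$, the numbers $\log a_i$ and $\log a_i'$ now have the same mutual distances, with error $O(\log\ell)$. They are $w$-separated and sum to zero. Therefore $\log a'_{\pi(i)}=\pm\log a_i+O(\log\ell)$, with one sign for all $i$. This proves (b).

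It also shows that, with $\Lambda=g\rho\Z^d$, the lattice $g'\rho\Z^d$ equals $h\Lambda$ or $h\Lambda^*$, where $|\det h|=1$ and $\|h\|\le\ell^{O(1)}$. The count in (c) is thus a function of $\Lambda$. It is bounded in $L^{5/4}$ by (F3) and Lemma \ref{transfer}, so we may cap it at $\ell^{4A}$. Apply the second bound of Lemma \ref{transfer} with a sufficiently small power of $\ell$ as the radius. It remains to estimate the $\mu$-mean of the count with $r,r'$ doubled.

For $h\Lambda$, the mean is $O((rr')^d)$ by (F2). For $h\Lambda^*$, unfold the sum over primitive $y\in\Lambda$. Given $y$, the lattice $\Lambda^*\cap y^\perp$ is Haar distributed with covolume $|y|$, and each other layer of $\Lambda^*$ is a uniformly distributed translate of it. With $E=\{z:|hz|\le2r'\}$, the mean is therefore
$$\ll\int_{|y|\le2r}\sum_{j\in\Z}\frac{\vol_{d-1}(E\cap\{z\cdot y=j\})}{|y|}\,dy
\ll\int_{|y|\le2r}\Bigl(r'^d+\frac{r'^{d-1}}{|h^{-T}y|}\Bigr)dy.$$
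Since $h^{-T}$ preserves volume, this is $O((rr')^{d-1})$.
\end{proof}

\section{The truncated sum}\label{trunc}

For $y$ with nonzero coordinates, define
$$a(y)=|y_1\cdots y_d|^{1/d}\operatorname{diag}(1/|y_i|),\qquad W(y)=\frac1{2^d\,d!\,|y_1\cdots y_d|}.$$
For each class $\cC$ of parallel flags, fix the coordinates $R_\cC$ of one member. A \emph{term} of class $\cC$ is a pair $\pm y$, where $y=R_\cC\rho k$ with $k$ primitive and $a(y)\in\Omega$. For large $\lambda$, a vector $k$ gives a term of at most one class. Indeed $|y_{i+1}/y_i|\ge e^w$, which determines successively the $d$th, $(d-1)$st, \dots\ coordinate axes.

The simplex that a term defines at $F\in\cC$ has volume $W\xi_F$, where
$$\xi_F=2^d\theta_F^{\,j}(1-\theta_F)^{d-j}$$
and $j$ is the number of positive coordinates of $R_F\rho k$. Put $\xi(y)=\sum_{F\in\cC}\xi_F$.

By \eqref{theta}, the vector $(\theta_F)_{F\in\cC}$ lies in the closed subgroup $\mathbb T_\cC\subset(\R/\Z)^\cC$ annihilated by all integer vectors $(c_F)$ with $\sum c_F=0$ and $\sum c_Fv_F=0$. This subgroup contains the diagonal. Let $\xi_\cC$ be the random variable obtained from $\xi(y)$ by choosing the signs of $y$ uniformly and, independently, $(\theta_F)$ according to Haar measure on $\mathbb T_\cC$. Each $\xi_F$ then has mean one, so $\sum_\cC\E\xi_\cC=\flag(P)$.

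Divide the terms into \emph{cells} according to their class, their signs, and unit cubes in $(\log a,\log W)$. Only the range $1\ll W\le n^2$ will matter. If $a\in\Omega$ belongs to a cell, then on that cell all coordinates of $ay$ have size $\asymp W^{-1/d}$.

Consider a bounded weight which is Lipschitz in $(\log a,\log W)$ on a part of a cell cut out by boundedly many linear inequalities, and which vanishes elsewhere. By (F2) and (F3), its sum over the terms is an admissible function of $aR_\cC\rho\Z^d$. By (F2) and Lemma \ref{arc}, its expectation is, up to $O(\ell^{-A})$, the integral of the weight against
\begin{equation}\label{intensity}
\kappa\,W^{-2}\,dW\,da,\quad\text{with uniformly distributed signs.}
\end{equation}

For $0<\delta<1$, call a term \emph{large} if $\delta n\le W\le n/\delta$. Let $H_\delta=\sum W(y)\xi(y)$, summed over the large terms of all classes.

\begin{proposition}\label{reduction}
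There is a constant $b_d$, depending only on $d$, such that for every $\varepsilon>0$,
$$\lim_{\delta\to0}\limsup_{\lambda\to\infty}\P\Bigl(\Bigl|\frac{D_\lambda-n\log n}{n}-b_d-\log\delta-\frac{H_\delta}{n}\Bigr|>\varepsilon\Bigr)=0.$$
\end{proposition}

\begin{proof}
Fix a large number $M$. We write $o_\P(n)$ for a quantity which, divided by $n$, tends to zero in probability.

\emph{Step 1: Removing the walls.} Let $U_F=\{s\,a\one:a\in\Omega,\ s^d\le n^2\}\subset T_F$. By Lemma \ref{crude}, with probability $1-O(1/n)$ no point with $\tilde s^d\ge cn^2$ is missed. Any other point of $T_F\setminus U_F$ has $\tilde x/\tilde s$ within a bounded distance of the complement of $\Omega$. For $\tilde s^d=v$, such directions have measure $O((w+|\log v|)(\ell+|\log v|)^{d-2})$. By Lemma \ref{crude}, their expected contribution is $O(w\ell^{d-2}\log n)=o(n)$. So, up to $o_\P(n)$, we need only count missed points of the sets $U_F$.

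\emph{Step 2: Points with $s^d\le M$.} Let $\nu$ be the invariant probability measure on affine unimodular lattices $\Lambda$. Put
$$\Phi(\Lambda)=\int_0^M1_{\{s\one\notin\conv(\Lambda\cap\R_+^d)\}}\,d(s^d),$$
and define $\Phi_{F,a}$ in the same way with $Q$ in place of $\R^d_+$. Let $L_{F,a}$ be $L$ in the coordinates $z$. The missed volume in question is
$$I_M=\sum_F\int_\Omega\Phi_{F,a}(L_{F,a})\,da .$$

Suppose that $\Lambda$ has no point on a coordinate hyperplane and that $\Lambda_\lambda\to\Lambda$. We claim that $\Phi_{F,a}(\Lambda_\lambda)\to\Phi(\Lambda)$, uniformly in $a\in\Omega$. The closure of $\conv(\Lambda\cap\R^d_+)$ has recession cone $\R_+^d$. So for all $s$ but one, there are two possibilities. Either $s\one$ is interior to the hull of finitely many points of $\Lambda$ in the open orthant, or it is strictly separated from the hull by a functional with positive coefficients. By \eqref{inner} and \eqref{outer}, respectively, both situations persist for $\Lambda_\lambda$ and $Q$. This proves the claim.

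Next, $(L_{F,a},L_{F',a'})\Rightarrow\nu\otimes\nu$ along separated pairs of frames $g,g'$ with $|\log a_d-\log a'_d|\ge w$. To see this, it suffices to test each factor against functions
$$f(\Lambda^*)\sum_{y\in\Lambda^*}\psi(y)\chi(y\cdot z),$$
where $\Lambda^*$ is the dual of the linear part, $z\in\Lambda$, and $f,\psi$ are smooth with compact support. Average the product of two such functions over $t$. The zero frequencies are handled by Lemmas \ref{arc} and \ref{pairs}(a). Any other contribution requires $k\ne0$ with both $g\rho k$ and $g'\rho k$ bounded. This confines $\rho k$ to a set of volume $O(e^{-w})$, so the contribution is negligible by Lemma \ref{star}.

All but a proportion $o(1)$ of pairs $(a,a')$ are of this kind. Hence $I_M/n\to\beta_M:=\kappa^{-1}\int\Phi\,d\nu$ in $L^2$. Comparing $\E I_{M'}-\E I_M$ with Proposition \ref{onevector}, we find that
$$\beta_{M'}-\beta_M=\log(M'/M)+O(M^{-c})\qquad(M'>M).$$
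Thus $\beta_M-\log M$ has a limit $\beta$, which depends only on $d$.

\emph{Step 3: Passing to a sum over terms.} By Proposition \ref{onevector}, the missed volume with $s^d>M$ differs in $L^1$ by $O(nM^{-c})+o(n)$ from
$$\sum_F\sum_{\pm y}\vol\{x\in\Delta_F(y):a(x)\in\Omega,\ M<s^d\le n^2\}.$$
We replace the condition $a(x)\in\Omega$ by $a(y)\in\Omega$. If $x\in\Delta_F(y)$, then $u=(x_iy_i)_i\in[-1,1]^d$ and $a(y)=a(x)a(u)$. By Lemma \ref{star}, the expected change is
$$\ll\log n\int_{[-1,1]^d}\bigl|\Omega\,\triangle\,\Omega a(u)^{-1}\bigr|\,du\ll\ell^{d-2}\log n=o(n).$$

By the same lemma, with probability $1-O(\delta)$ no term has $W>n/\delta$. On this event the restriction $s^d\le n^2$ is vacuous. Let $\Pi$ be the product of the coordinates of a uniform point of the standard simplex. A term now contributes
$$Z(y)=\sum_{F\in\cC}W\xi_F\,\P_\Pi\bigl(d!\,W\xi_F\Pi>M\bigr),$$
which vanishes unless $W\gg M$. For a large term, $Z=W\xi+o(n)$ uniformly. The expected number of large terms is $O(1/\delta)$, so together they contribute $H_\delta+o_\P(n)$.

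\emph{Step 4: Terms with $W<\delta n$.} Let $S$ be their total contribution, and let $\bar Z(y)$ be the average of $Z(y)$ over $t$. Since $\log\Pi$ has a bounded density, $\bar Z/W$ is a bounded Lipschitz function of $\log W$. By \eqref{Omega} and \eqref{intensity},
$$\E S=n\bigl(\log(\delta n/M)+\gamma+o(1)\bigr),\qquad\gamma=\E\bigl[\xi_F\log(d!\,\xi_F\Pi)\bigr],$$
where $\gamma$ depends only on $d$.

Given $\rho$, the offsets of two distinct terms are independent. So the expected conditional variance of $S$ is $\ll\E\sum W^2\ll\delta n^2$.

To bound the variance of $\sum\bar Z(y)$, we sum covariances over pairs of cells. Separated pairs contribute $o(1)$, and the pairs of equal terms contribute $O(\delta n^2)$. By Lemma \ref{pairs}(b) and (c), the remaining pairs contribute
$$\ll n(\log\ell)^{d-1}\sum_{W,W'\le n}WW'\,(WW')^{-1+1/d}\ll n^{1+2/d}(\log\ell)^{d-1}=o(n^2),$$
where $W,W'$ run over powers of two. Hence $\operatorname{Var}S\ll\delta n^2+o(n^2)$.

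Combining the four steps and letting $M\to\infty$ proves the proposition with $b_d=\beta+\gamma$.
\end{proof}

\section{The largest terms}\label{large}

Throughout this section $\delta$ is fixed. Our aim is the following compound Poisson limit.

\begin{proposition}\label{poisson}
For every $u>0$,
$$\E e^{-uH_\delta/n}\to\exp\Bigl(-\frac1{\flag(P)}\sum_\cC\int_\delta^{1/\delta}\E\bigl(1-e^{-ux\xi_\cC}\bigr)\frac{dx}{x^2}\Bigr).$$
\end{proposition}

The offsets of one term are coupled through phases $\lambda\,y\cdot v$, where $v$ is an integer combination of vertices. The next lemma treats the case in which $v$ is normal to the facets of the class and the phase varies too slowly to oscillate.

\begin{lemma}[Normal phases]\label{frozen}
Fix $\varepsilon>0$, $\beta\ne0$, and a smooth probability density $\psi$ supported in $[-1,1]$. Let $f$ range over a bounded subset of $C_c^\infty(\{z_d\ne0\})$. Suppose that $a\in\cA^+$ satisfies
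$$a_1/a_d\gg\lambda^\varepsilon,\qquad a_1\ll\lambda^{1-\varepsilon},\qquad\lambda a_d\ll\lambda^{-\varepsilon}a_1a_{d-1}.$$
Let $T=\lambda^{\varepsilon/(10d)}$, let $Y=E_{1d}-E_{d1}$, and put
$$S(\rho)=\sum_{y\in\rho\Z^d}f(n^{1/d}ay)\,\chi(\lambda\beta y_d).$$
Then
$$\E\Bigl|\int S\bigl(e^{rT(a_d/a_1)Y}\rho\bigr)\psi(r)\,dr\Bigr|\ll\lambda^{-c}.$$
\end{lemma}

\begin{proof}
Put $z=n^{1/d}ay$. Only vectors $y\neq0$ with $|z_1|\ll T$ and $|z_i|\ll1$ for $i>1$ contribute, and their expected number is $O(T)$. For these vectors, the rotation agrees with the shear $z_1\mapsto z_1+rTz_d$ up to $O(T^4a_d^2/a_1^2)$. It changes the phase by $O(\lambda T^2a_d/a_1^2)=O(T^2\lambda^{-\varepsilon})$.

Up to an error $O(\lambda^{-c})$ in $L^1$, the integral therefore equals
$$\frac1T\sum_{y\in\rho\Z^d}f_1(Dy)\,\chi(\lambda\beta y_d),\qquad D=n^{1/d}\operatorname{diag}(a_1/T,a_2,\dots,a_d),$$
where
$$f_1(z)=\int f(v,z_2,\dots,z_d)\,\psi\Bigl(\frac{v/T-z_1}{z_d}\Bigr)\frac{dv}{|z_d|}.$$
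The functions $f_1$ have uniformly bounded support and derivatives. By Poisson summation, the sum equals
$$\frac1n\sum_{x\in\rho\Z^d}\widehat{f_1}\bigl(D^{-1}(x-\lambda\beta e_d)\bigr).$$
Since $\widehat{f_1}$ decays rapidly, it suffices to show that the expected number of points of $\rho\Z^d$ in the box
$$\lambda\beta e_d+\prod_i[-h_i,h_i],\qquad h_i=T^{1/(2d)}D_{ii},$$
is $O(\lambda^{-c})$. Here $\prod h_i=nT^{-1/2}$, all $h_i$ are $o(\lambda)$, and $h_1\ge1$ because $a_1^d\ge a_1/a_d$.

Group the integer vectors by their squared length $m\asymp\lambda^2$. By the divisor bound for sums of two squares, each $m$ occurs at most $\lambda^{d-2+o(1)}$ times. Inside the box, the sphere of radius $\sqrt m$ is a graph of bounded slope over $x'=(x_1,\dots,x_{d-1})$. The expected count is thus at most
$$\lambda^{-1+o(1)}\int_{|x_i|\le h_i}\#\bigl(\Z\cap(|x'|^2+I)\bigr)\,dx',$$
where $I$ is an interval of length $\asymp\lambda h_d$.

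We claim that the integral is $O(|I|h_1\cdots h_{d-1})$. If $h_2<1$, then $a_2<1$, so $a_d\ge1/a_1$ and $|I|\gg1$, and the claim is clear. Suppose $h_2\ge1$. The image of Lebesgue measure on $[-h_1,h_1]\times[-h_2,h_2]$ under $x_1^2+x_2^2$ has a nonincreasing density bounded by $\pi$. Its periodization is therefore at most $\pi+4h_1h_2\ll h_1h_2$, and the claim follows again. The expected count is at most $\lambda^{o(1)}nT^{-1/2}$, as required.
\end{proof}

\begin{proof}[Proof of Proposition \ref{poisson}]
To a large term with $a=a(y)$ we attach three \emph{times} in $[0,d\ell]$:
$$\tau_0=\log(a_1/a_d),\qquad\tau_1=\log(\lambda/a_{d-1}),\qquad\tau_2=\log(\lambda/a_d).$$
We have $\tau_2>\max(\tau_0,\tau_1)$. The three times and their differences are nonconstant affine functions of $\log a$.

We will use the following consequence of Lemma \ref{pairs} and \eqref{intensity}. For any collection of $m$ pairs of cells of large terms,
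\begin{equation}\label{twoterms}
\E\#\{\text{pairs of distinct terms in these pairs of cells}\}\ll m/n^2+o(1).
\end{equation}
Indeed, the linked pairs contribute $O(n(\log\ell)^{d-1}n^{-2+2/d})=o(1)$ in total.

\emph{Step 1: Integrating over the translation.} The number of large terms is bounded in probability. By \eqref{twoterms}, with probability $1-o(1)$ their times $\tau_2$ differ pairwise by at least $w$. Since $\log|k|=\tau_2-\ell+O(\log\ell)$, the lengths of the vectors $k$ then have ratios tending to $0$ or $\infty$. So these vectors satisfy no integer relation with bounded coefficients, and the numbers $k\cdot t$ are asymptotically independent and uniform modulo one. Consequently
$$\E e^{-uH_\delta/n}=\E\prod_y\varphi^{(2)}_y+o(1),$$
where $\varphi_y^{(2)}$ is the average of $e^{-uW\xi(y)/n}$ over $t$.

Given the class and the signs, $\varphi^{(2)}_y$ is a Lipschitz function of $\log W$ and of the point $(-\lambda\,\rho k\cdot v_F)_F\in\mathbb T_\cC$. This is because each $\xi_F$ has bounded variation in $\theta_F$. The function is invariant under the diagonal, so its characters take the values $\chi(-\lambda y\cdot v)$, where $v=R_\cC\sum c_Fv_F$ and $\sum c_F=0$. Only the trivial character has $v=0$.

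Let $\varphi^{(1)}_y$ be the part of the Fourier series with $v\in\R e_d$, and let $\varphi_y^{(0)}$ be the constant term. Both are averages of $\varphi^{(2)}$ over closed subgroups, and all three functions take values in $[c,1]$. By Fej\'er's theorem, the differences $\varphi^{(2)}-\varphi^{(1)}$ and $\varphi^{(1)}-\varphi^{(0)}$ can be approximated uniformly by finite sums of their characters. The coefficients are Lipschitz in $\log W$.

\emph{Step 2: Revealing the terms scale by scale.} Fix a large integer $J$, and put $\varepsilon=J^{-2}$, $s_j=jd\ell/J$ and $I_j=[s_j,s_{j+1})$. Discard a term if one of its times is within $\varepsilon\ell$ of some $s_j$, or if two of its times lie in the same $I_j$. By \eqref{intensity}, the expected number of discarded terms is $O(1/J)+o(1)$. Here and below, constants in bounds involving $J$ do not depend on $J$. For the remaining terms define
$$G_j(\rho)=\prod_{y:\ \tau_0<s_j}\varphi_y^{(i)},\qquad i=\#\{m\in\{1,2\}:\tau_m<s_j\}.$$
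Then $G_0=1$, and $G_J$ is the product of all the remaining $\varphi^{(2)}_y$.

Rotate $\rho$ through an angle at most $e^{-s_j}$. For a term with $\tau_0<s_j$, the coordinates of $y$ change by a relative amount $O(\lambda^{-\varepsilon})$. If also $\tau_1<s_j$, then $\lambda y_d$ changes by $O(\lambda^{-\varepsilon})$. If $\tau_2<s_j$, the same holds for the whole vector $\lambda y$. Using \eqref{osc} for the terms that cross the boundary of the retained region, we obtain
\begin{equation}\label{regular}
\|G_j(e^{sY}\cdot)-G_j\|_2\ll\ell^{-A}\qquad\text{for every generator $Y$ and }|s|\le e^{-s_j}.
\end{equation}

Each term with a time in $I_j$ contributes at most one factor to $G_{j+1}/G_j$. By \eqref{twoterms}, the expected number of pairs of such terms is $O(J^{-2})+o(1)$. Since $0\le G_j\le1$,
$$\E(G_{j+1}-G_j)=\E\bigl[G_j(S_0+S_0'+S_1+S_2)\bigr]+O(J^{-2})+o(1),$$
where
\begin{align*}
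S_0&=\sum_{\tau_0\in I_j}(\varphi^{(0)}-1),&
S_0'&=\sum_{\tau_0\in I_j,\ \tau_1<s_j}(\varphi^{(1)}-\varphi^{(0)}),\\
S_1&=\sum_{\tau_1\in I_j,\ \tau_0<s_j}\frac{\varphi^{(1)}-\varphi^{(0)}}{\varphi^{(0)}},&
S_2&=\sum_{\tau_2\in I_j}\frac{\varphi^{(2)}-\varphi^{(1)}}{\varphi^{(1)}}.
\end{align*}

\emph{Step 3: The main term.} Apply Lemma \ref{arc} to each cell in $S_0$, with the generator of the $(1,d)$ coordinate plane. Here $N\asymp e^{\tau_0}\gg e^{s_j}\lambda^\varepsilon$, so \eqref{regular} applies. We obtain
$$\E[G_jS_0]=-m_j\,\E G_j+o(1),$$
where $m_j\ll1/J$ is the integral of $1-\varphi^{(0)}$ against \eqref{intensity} over the retained terms with $\tau_0\in I_j$.

\emph{Step 4: Oscillating phases.} We show that $\E[G_jS_1]$ and $\E[G_jS_2]$ tend to zero. By Step 1, it suffices to treat one class and one character $\chi(-\lambda y\cdot v)$ of the numerator. Replace $\rho$ by $e^{sY}\rho$ and average over $|s|\le e^{-s_j}$. As in \eqref{regular}, we may freeze $G_j$, the coefficient, the denominator and the range of summation at $s=0$. The phase $\lambda y\cdot v$ becomes a sinusoidal function of $s$ plus a constant.

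For $S_2$, choose $i<d$ with $v_i\ne0$ and rotate in the $(i,d)$ plane. Since $|y_i|=o(|y_d|)$ throughout, the derivative of the phase has size $\asymp\lambda|y_d|\asymp e^{\tau_2}n^{-1/d}$.

For $S_1$, the vector $v$ is a nonzero multiple of $e_d$, and we rotate in the $(d-1,d)$ plane. Since $\tau_0<s_j-\varepsilon\ell$, we have $|sy_d|=o(|y_{d-1}|)$. The derivative has size $\asymp\lambda|y_{d-1}|\asymp e^{\tau_1}n^{-1/d}$.

In both cases the derivative is $\gg e^{s_j}\lambda^\varepsilon n^{-1/d}$ and piecewise monotone. By van der Corput's first derivative test, the average of the character is $O(\lambda^{-\varepsilon}n^{1/d})$ for each term. The expected number of terms is bounded, so the claim follows.

\emph{Step 5: Normal phases.} We show that $\E[G_jS_0']\to0$. Again consider one class and one character, now of the form $\chi(\lambda\beta y_d)$ with $\beta\ne0$. On each of the $O(n)$ cells, the weight is a function of $n^{1/d}ay$ supported in a fixed compact set away from the coordin%
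ate hyperplanes.

We may replace it by a smooth weight from a bounded family. By \eqref{intensity}, the total $L^1$ error can be made arbitrarily small. We then remove the primitivity condition by M\"obius inversion. By Lemma \ref{star}, the divisors $q>q_0$ contribute $O(q_0^{1-d})$ in total.

For each fixed $q$ we are left with a sum $S$ as in Lemma \ref{frozen}. The hypotheses of that lemma hold, because $\tau_0$, $\tau_2-\tau_0$ and $\tau_0-\tau_1$ are all at least $\varepsilon\ell$. Its rotations have angle at most $Te^{-\tau_0}\le e^{-s_j}$, up to a constant factor in the first bound. Also $\|S\|_2\ll1$, by (F3) and Lemma \ref{transfer}. Hence \eqref{regular} and Lemma \ref{frozen} give $\E[G_jS]\ll\ell^{-A}$. Summing over the cells proves the claim.

\emph{Step 6: Conclusion.} We have shown that
$$\E G_{j+1}=(1-m_j)\,\E G_j+O(J^{-2})+o(1).$$
Therefore $\E G_J=\exp(-\sum_jm_j)+O(1/J)+o(1)$. By \eqref{Omega} and \eqref{intensity}, the sum $\sum_jm_j$ differs by $O(1/J)+o(1)$ from the integral in the proposition, including its factor $1/\flag(P)$ and the sum over classes. Letting $J\to\infty$ completes the proof.
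\end{proof}

\section{The limit law}\label{final}

\begin{proof}[Proof of Theorem \ref{stablethm}]
By Proposition \ref{poisson}, $H_\delta/n+\log\delta$ converges in distribution to a variable whose characteristic function has logarithm
$$iu\log\delta+\frac1{\flag(P)}\sum_\cC\E\Bigl[\xi_\cC\int_{\delta\xi_\cC}^{\xi_\cC/\delta}(e^{iux}-1)\frac{dx}{x^2}\Bigr].$$
The variables $\xi_\cC$ are bounded, and $\sum_\cC\E\xi_\cC=\flag(P)$. As $\delta\to0$, the expression therefore tends to
$$\int_0^\infty\bigl(e^{iux}-1-iux1_{x\le1}\bigr)\frac{dx}{x^2}-\frac{iu}{\flag(P)}\sum_\cC\E[\xi_\cC\log\xi_\cC].$$
Together with Proposition \ref{reduction}, this proves the theorem with
\begin{equation}\label{shift}
b(P)=b_d-\frac1{\flag(P)}\sum_\cC\E[\xi_\cC\log\xi_\cC].\qedhere
\end{equation}
\end{proof}

\end{document}
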